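\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\cF}{\mathcal F}

\begin{document}
\numberwithin{equation}{section}

\title[On $3$-curvatures and an ordinary connection]{On $3$-curvatures and the Bianchi and Ricci identities of an ordinary connection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(A,B,C)$ and $(A',B',C')$ be $3$-connections for a differential $2$-crossed module $\fl\to\fh\to\fg$, related by a $3$-gauge transformation $(g,\varphi,\psi)$. We give a short proof of W.~Wang's formulae comparing their curvatures. The pair $(A',-\varphi)$ is an ordinary connection with values in $\fg\ltimes\fh$. The three formulae come from the image of its curvature in $\fg$, from its Bianchi identity, and from its Ricci identity applied to $\psi$. The same connection appears when one compares two opposite faces of a cube in the $\mathbf{Gray}$-categorical picture. This single comparison gives the derivatives of both lax-natural transformations and $3$-dimensional holonomies.
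\end{abstract}
\maketitle

\section{Introduction}

Strings and membranes couple to potentials of degree two and three. Higher gauge theory describes nonabelian versions of such potentials (cf. \cite{BH}). In degree three, the Lie algebra of ordinary gauge theory is replaced by a differential $2$-crossed module $\fl\xrightarrow{\delta}\fh\xrightarrow{\alpha}\fg$, with actions $\rhd,\rhd'$ and a Peiffer lifting $\{,\}$. These are recalled in \S 2. We suppress wedge signs, so that $\{B,B\}$, $A\rhd B$ and $\frac12[\varphi,\varphi]$ stand for the forms $B\wedge^{\{,\}}B$, $A\wedge^\rhd B$ and $\varphi\wedge\varphi$ of \cite{W}.

A {\it $3$-connection} on a manifold $U$ consists of forms $A\in\Lambda^1(U,\fg)$, $B\in\Lambda^2(U,\fh)$ and $C\in\Lambda^3(U,\fl)$. With $D=d+A\rhd$, its {\it curvatures} and {\it fake curvatures} are
\begin{gather*}
\Omega_1=dA+\tfrac12[A,A],\qquad \Omega_2=DB,\qquad \Omega_3=DC+\{B,B\},\\
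\cF_1=\Omega_1-\alpha(B),\qquad \cF_2=\Omega_2-\delta(C).
\end{gather*}
Primes will mark the same objects for a second $3$-connection. The {\it $3$-gauge transformation} with parameters $g:U\to G$, $\varphi\in\Lambda^1(U,\fh)$ and $\psi\in\Lambda^2(U,\fl)$ is
\begin{equation}\label{eq:gauge}
\begin{split}
A'&=Ad_{g^{-1}}A+g^{-1}dg+\alpha(\varphi),\\
B'&=g^{-1}\rhd B+D'\varphi-\tfrac12[\varphi,\varphi]-\delta(\psi),\\
C'&=g^{-1}\rhd C-D'\psi+\varphi\rhd'\psi-\{B',\varphi\}-\{\varphi,g^{-1}\rhd B\}.
\end{split}
\end{equation}

\begin{thm}[Wang \cite{W}]\label{thm:main}
For every $3$-connection and every $(g,\varphi,\psi)$,
\begin{align}
\cF_1'&=g^{-1}\rhd\cF_1,\label{eq:law1}\\
\cF_2'&=g^{-1}\rhd\cF_2+\cF_1'\rhd\varphi,\label{eq:law2}\\
\Omega_3'&=g^{-1}\rhd\Omega_3-\{\cF_2',\varphi\}+\{\varphi,g^{-1}\rhd\cF_2\}-\cF_1'\rhd\psi.\label{eq:law3}
\end{align}
In particular, $\Omega_3'=g^{-1}\rhd\Omega_3$ when $\cF_1=\cF_2=0$.
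\end{thm}

Inserting the definitions of $\cF_1$ and $\cF_2$ gives the three formulae (1.4) of \cite{W}.

Our proof rests on reading \eqref{eq:gauge} as a statement about one ordinary connection, $\mathbf A=(A',-\varphi)$, with values in $\fg\ltimes\fh$. The first line of \eqref{eq:gauge} gives the image of $\mathbf A$ in $\fg$, the second gives its curvature, and the third gives the covariant derivative $\nabla\psi$. Differentiating each line once produces the corresponding line of the theorem.

In section 2 we fix the notation, and in section 3 we prove Theorem \ref{thm:main} from the axioms. Section 4 is not needed for the theorem. It concerns the two long $\mathbf{Gray}$-categorical calculations of \cite[\S\S 5--6]{W}, each involving fourteen $3$-arrows, and deduces both from one expansion for a pair of opposite faces.

The $3$-curvature is due to Faria Martins and Picken \cite{MP}. The transformation formulae were found independently by S\"amann and Wolf \cite{SaW} through twistor theory. Wang's proof expands the curvatures with the help of a list of identities for forms. For $\Omega_3$ it factors \eqref{eq:gauge} into transformations of three kinds, which are also listed separately in \cite{RV}. Later treatments place the formulae in larger frameworks. Song and Wu \cite{SoW} develop a calculus of generalized forms with values in Lie $3$-algebras and $3$-groups, together with its Maurer--Cartan equations. Adjusted $3$-connections are treated by direct calculation in \cite{GST}, and simplicial methods are used in \cite{BFJ}. One can also pass to the differential graded Lie algebra of a $2$-crossed module (cf. \cite[Appendix D]{KS}), where curvature is covariant under exponentials. That algebra records only the symmetric part of $\{,\}$, so the exponential must still be expanded and matched with \eqref{eq:gauge}. The proof below treats $\varphi$ and $\psi$ together and uses only the calculus of ordinary connections.

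The $\fg\ltimes\fh$-valued $1$-form attached to a gauge transformation already occurs for crossed modules in the work of Schreiber and Waldorf \cite[\S 2.2]{ScW}. Our symmetric treatment of the two $3$-connections was suggested by Conduch\'e's crossed square of a simplicial group \cite{Co}, although no result about it is used. The contribution of this note is to let that $1$-form act on $\fl$ and to identify \eqref{eq:law3} with its Ricci identity.

\section{Differential $2$-crossed modules and ordinary connections}

\subsection{The action of $\fg\ltimes\fh$}
We use the conventions of \cite{MP,W}. In a {\it differential $2$-crossed module}, $\delta:\fl\to\fh$ and $\alpha:\fh\to\fg$ are Lie algebra homomorphisms with $\alpha\delta=0$. The algebra $\fg$ acts by derivations $\rhd$ on $\fh$ and $\fl$, and by the bracket on itself. The maps $\alpha$, $\delta$ and the bilinear map $\{,\}:\fh\times\fh\to\fl$ are $\fg$-equivariant. For $u,v,w\in\fh$ and $z,z'\in\fl$,
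\begin{align}
\delta\{u,v\}&=[u,v]-\alpha(u)\rhd v,\label{ax1}\\
\{\delta z,u\}+\{u,\delta z\}&=-\alpha(u)\rhd z,\label{ax2}\\
\{\delta z,\delta z'\}&=[z,z'],\label{ax3}\\
\{u,[v,w]\}&=\{\delta\{u,v\},w\}-(v\leftrightarrow w),\label{ax4}\\
\{[u,v],w\}&=\alpha(u)\rhd\{v,w\}+\{u,[v,w]\}-(u\leftrightarrow v).\label{ax5}
\end{align}
Here $-(u\leftrightarrow v)$ subtracts the preceding terms with $u$ and $v$ exchanged. The Lie group $G$ has Lie algebra $\fg$. Its linear actions on $\fh$ and $\fl$ integrate $\rhd$, and $\alpha,\delta,\{,\}$ are $G$-equivariant.

Put $u\rhd'v=[u,v]$ and $u\rhd'z=-\{\delta z,u\}$. Then \eqref{ax1} and \eqref{ax2} become
\begin{equation}\label{eq:diff}
u\rhd'v-\alpha(u)\rhd v=\delta\{u,v\},\qquad u\rhd'z-\alpha(u)\rhd z=\{u,\delta z\}.
\end{equation}

\begin{prop}\label{prop:action}
Letting $(X,u)$ act as $X\rhd\ +\ u\rhd'$ makes $\fh$ and $\fl$ modules over $\fg\ltimes\fh$, and $\delta$ is a module map. The map $t(X,u)=X+\alpha(u)$ is a homomorphism $\fg\ltimes\fh\to\fg$.
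\end{prop}

\begin{proof}
On $\fh$ this is the adjoint action on an ideal. On $\fl$, axiom \eqref{ax4} with $u=\delta z$ says that $\rhd'$ is an action of $\fh$ (cf. \cite{MP}), and $\fg$-equivariance gives $X\rhd(u\rhd'z)-u\rhd'(X\rhd z)=(X\rhd u)\rhd'z$. By \eqref{ax1}, $\delta(u\rhd'z)=[u,\delta z]$. Finally, $t$ is a homomorphism because $\alpha$ is an equivariant homomorphism.
\end{proof}

\subsection{Differential forms}
A bilinear map $\mu$ is extended to forms by $\mu(\omega\otimes v,\eta\otimes w)=(\omega\wedge\eta)\otimes\mu(v,w)$. Let $\varphi$ be a $1$-form and $\beta$ a $2$-form, both with values in $\fh$. The coefficients of $\varphi$ anticommute, so the two halves of \eqref{ax4} contribute equally, as do those of \eqref{ax5}. Hence
\begin{align}
\tfrac12\{\beta,[\varphi,\varphi]\}&=\{\delta\{\beta,\varphi\},\varphi\},\label{eq:right}\\
\tfrac12\{[\varphi,\varphi],\beta\}&=\alpha(\varphi)\rhd\{\varphi,\beta\}+\{\varphi,[\varphi,\beta]\}
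=\{\alpha(\varphi)\rhd\varphi,\beta\}+\{\varphi,\delta\{\varphi,\beta\}\}.\label{eq:left}
\end{align}
The last step uses equivariance and \eqref{ax1}.

We use the following textbook facts about a Lie algebra valued $1$-form $\mathbf A$, its curvature $\mathbf R=d\mathbf A+\frac12[\mathbf A,\mathbf A]$, and the operator $\nabla=d+\mathbf A\cdot$ on forms with values in a module. A homomorphism of Lie algebras carries curvature to curvature. The operator $\nabla$ commutes with module maps and obeys the Leibniz rule for equivariant bilinear maps. Finally, the Bianchi identity $\nabla\mathbf R=0$ and the Ricci identity $\nabla^2\omega=\mathbf R\cdot\omega$ hold.

\section{The transformation of the curvatures}

\subsection{A $3$-gauge transformation as a connection}
We may assume $g=1$. Indeed, by ordinary gauge covariance and $G$-equivariance, the triple $(Ad_{g^{-1}}A+g^{-1}dg,\ g^{-1}\rhd B,\ g^{-1}\rhd C)$ has the curvatures $g^{-1}\rhd\Omega_j$ and the fake curvatures $g^{-1}\rhd\cF_j$. So we can replace $(A,B,C)$ by this triple in both \eqref{eq:gauge} and the theorem.

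The $\fg\ltimes\fh$-valued $1$-form $\mathbf A=(A',-\varphi)$ has covariant derivative and curvature
\[
\nabla=D'-\varphi\rhd',\qquad \mathbf R=(\Omega_1',-b),\qquad\text{where}\quad b=D'\varphi-\tfrac12[\varphi,\varphi].
\]
Set $c=C-\{\varphi,B\}$ and $c'=C'+\{B',\varphi\}$. The three lines of \eqref{eq:gauge} now read
\begin{equation}\label{eq:short}
t(\mathbf A)=A,\qquad b=B'-B+\delta\psi,\qquad \nabla\psi=c-c'.
\end{equation}
The curvature of $t(\mathbf A)$, the $\fh$-component of the Bianchi identity, and the Ricci identity give, respectively,
\begin{equation}\label{eq:classical}
\Omega_1=\Omega_1'-\alpha(b),\qquad \nabla b=\Omega_1'\rhd\varphi,\qquad \nabla^2\psi=\Omega_1'\rhd\psi+\{\delta\psi,b\}.
\end{equation}
It remains to differentiate the four forms $B,c,B',c'$ in \eqref{eq:short}.

\begin{prop}\label{prop:four}
We have
\begin{align*}
\nabla B&=\cF_2+\delta c,&\nabla c&=DC+\{\varphi,\cF_2\}-\{b,B\},\\
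\nabla B'&=\cF_2'+\delta c'+\alpha(B')\rhd\varphi,&\nabla c'&=D'C'+\{\cF_2',\varphi\}+\{B',b\}.
\end{align*}
\end{prop}

\begin{proof}
Since $D'=D+\alpha(\varphi)\rhd$, \eqref{eq:diff} gives $\nabla B=DB-\delta\{\varphi,B\}=\cF_2+\delta c$, and
\[
\nabla c=Dc-\{\varphi,\delta c\}
=DC+\{\varphi,DB-\delta C\}-\big(\{D\varphi,B\}-\{\varphi,\delta\{\varphi,B\}\}\big).
\]
The bracket equals $\{b,B\}$ by \eqref{eq:left}.

Similarly, $\nabla B'=D'B'+[B',\varphi]=\cF_2'+\delta c'+\alpha(B')\rhd\varphi$ by \eqref{ax1}. As $c'$ and $\varphi$ have odd degree, $\varphi\rhd'c'=\{\delta c',\varphi\}$, so
\[
\nabla c'=D'c'-\{\delta c',\varphi\}
=D'C'+\{D'B'-\delta C',\varphi\}+\big(\{B',D'\varphi\}-\{\delta\{B',\varphi\},\varphi\}\big).
\]
The bracket equals $\{B',b\}$ by \eqref{eq:right}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
(1) Since $\alpha(b)=\alpha(B')-\alpha(B)$, the first identity of \eqref{eq:classical} is \eqref{eq:law1}.

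(2) Apply $\nabla$ to $b=B'-B+\delta\psi$. By \eqref{eq:classical} and Proposition \ref{prop:four},
\[
\Omega_1'\rhd\varphi=\big(\cF_2'+\delta c'+\alpha(B')\rhd\varphi\big)-(\cF_2+\delta c)+\delta(c-c').
\]
The terms in $c$ and $c'$ cancel, leaving \eqref{eq:law2}.

(3) Apply $\nabla$ to $\nabla\psi=c-c'$. In the same way, with $P=B'+\delta\psi=B+b$,
\[
\Omega_1'\rhd\psi+\{P,b\}+\{b,B\}=DC-D'C'+\{\varphi,\cF_2\}-\{\cF_2',\varphi\}.
\]
Now $\{P,b\}+\{b,B\}=\{P,P\}-\{B,B\}$. Also $\{P,P\}=\{B',B'\}-\alpha(B')\rhd\psi$ by \eqref{ax2} and \eqref{ax3}, because $[\psi,\psi]=0$ for a $2$-form. Therefore
\[
\cF_1'\rhd\psi=\Omega_3-\Omega_3'+\{\varphi,\cF_2\}-\{\cF_2',\varphi\},
\]
which is \eqref{eq:law3}. \qed

\section{Lax-natural transformations and $3$-holonomies}

\subsection{The definitions in components}
Let $L\to H\to G$ be a $2$-crossed module of Lie groups with differential $\fl\to\fh\to\fg$. We recall from \cite[\S 1.2]{MP} that $e\rhd'l=l\{\delta(l)^{-1},e\}$ is an action of $H$ on $L$ by automorphisms, with differential $\rhd'$. We also recall that $\{e,1\}=\{1,e\}=1$, and that the second differential of the lifting at $(1,1)$ is the Lie algebra lifting. The interchanging $3$-arrows of the associated $\mathbf{Gray}$ $3$-groupoid are given by
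\[
I(e,e')=e\rhd'\{e^{-1},e'\}^{-1}.
\]
So $I(e,1)=I(1,e)=1$, and $I$ also has second differential $\{,\}$.

Let $U\subset\mathbb R^n$ be open, and let $F$ be a smooth $\mathbf{Gray}$-functor from the path $3$-groupoid of $U$ to this $3$-groupoid. It assigns elements $f(\gamma)\in G$, $e(\Sigma)\in H$ and $m(J)\in L$ to $1$-, $2$- and $3$-paths. We write concatenation and whiskering by juxtaposition, so that $e(\eta\Sigma)=f(\eta)\rhd e(\Sigma)$ and $e(\Sigma\eta)=e(\Sigma)$ for a path $\eta$. Tildes refer to a second such functor $\widetilde F$.

Written in components, the definition of a smooth lax-natural transformation $F\to\widetilde F$ in \cite[\S 4.3]{W} is as follows. There are smooth assignments $g(p)\in G$, $h(\gamma)\in H$ and $\ell(\Sigma)\in L$, the last two equal to $1$ on identity arrows. For $\gamma:p\to q$, $\Sigma:\gamma\Rightarrow\gamma'$ and $J:\Sigma\Rrightarrow\Sigma'$, they satisfy
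\begin{align}
\alpha(h(\gamma))\,g(p)\,f(\gamma)&=\widetilde f(\gamma)\,g(q),\label{eq:N1}\\
h(\gamma)\,\big(g(p)\rhd e(\Sigma)\big)&=\delta(\ell(\Sigma))\,\widetilde e(\Sigma)\,h(\gamma'),\label{eq:N2}\\
\ell(\Sigma)\,\widetilde m(J)&=\big[h(\gamma)\rhd'(g(p)\rhd m(J))\big]\,\ell(\Sigma').\label{eq:N3}
\end{align}
Whenever the composites are defined, they also satisfy
\begin{align}
h(\gamma\eta)&=\big(\widetilde f(\gamma)\rhd h(\eta)\big)\,h(\gamma),\label{eq:C1}\\
\ell(\Sigma\#_1\Sigma'')&=\ell(\Sigma)\,\big(\widetilde e(\Sigma)\rhd'\ell(\Sigma'')\big),\label{eq:C2}\\
\ell(\Sigma\eta)&=\big[(\widetilde f(\gamma)\rhd h(\eta))\rhd'\ell(\Sigma)\big]\;
I\big(\widetilde e(\Sigma),\widetilde f(\gamma)\rhd h(\eta)\big)^{-1},\label{eq:C3}\\
\ell(\eta\Sigma)&=\big[(\widetilde f(\eta)\rhd h(\gamma))\rhd'
I\big(h(\eta),(\widetilde f(\eta)g(p))\rhd e(\Sigma)\big)\big]\,\big(\widetilde f(\eta)\rhd\ell(\Sigma)\big).\label{eq:C4}
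\end{align}

We use the smooth families of boxes of \cite[\S 5.2]{W}. Let $\gamma_i$, $\Sigma_{ij}$ and $J_{ijk}$, for $i<j<k$, be the coordinate edges, rectangles and boxes at $p$, with side $x_i$ in the $i$-th direction. An index after a semicolon moves the base point by the corresponding side. Thus $\Sigma_{ij}:\gamma_i\gamma_{j;i}\Rightarrow\gamma_j\gamma_{i;j}$, and $J_{123}:\Sigma_-\Rrightarrow\Sigma_+$ with
\begin{equation}\label{eq:cube}
\begin{split}
\Sigma_-&=(\gamma_1\Sigma_{23;1})\#_1(\Sigma_{13}\gamma_{2;13})\#_1(\gamma_3\Sigma_{12;3}),\\
\Sigma_+&=(\Sigma_{23}\gamma_{1;23})\ \text{preceded by}\ (\Sigma_{12}\gamma_{3;12})\#_1(\gamma_2\Sigma_{13;2}).
\end{split}
\end{equation}
A box with a side of length zero is an identity arrow. The {\it derivatives} $A,B,C,\varphi,\psi$ are the forms whose components at $p$ are the leading Taylor coefficients
\begin{gather*}
\log f(\gamma_i)\equiv x_iA_i,\qquad \log e(\Sigma_{ij})\equiv x_ix_jB_{ij},\qquad \log m(J_{ijk})\equiv x_ix_jx_kC_{ijk},\\
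\log h(\gamma_i)\equiv x_i\varphi_i,\qquad \log\ell(\Sigma_{ij})\equiv x_ix_j\psi_{ij}.
\end{gather*}
Here $\equiv$ means equality modulo the ideal generated by the squares $x_i^2$. We put $\nabla=d+\widetilde A\rhd\ -\ \varphi\rhd'$.

\subsection{Opposite faces of a cube}
Suppose only that $g,h,\ell$ are given smoothly on points, coordinate edges and coordinate rectangles, with $h$ and $\ell$ equal to $1$ when a side is zero. Use \eqref{eq:C1}--\eqref{eq:C4} to define $\ell(\Sigma_\pm)$. The failure of \eqref{eq:N3} on $J_{123}$ is measured by
\[
\mathscr H=\ell(\Sigma_-)\,\widetilde m(J_{123})\,\ell(\Sigma_+)^{-1}
\big[h(\gamma_1\gamma_{2;1}\gamma_{3;12})\rhd'(g(p)\rhd m(J_{123}))\big]^{-1}.
\]

\begin{prop}\label{prop:cube}
$\log\mathscr H\equiv x_1x_2x_3\,\big(\widetilde C-g\rhd C+\nabla\psi+\{\varphi,g\rhd B\}+\{\widetilde B,\varphi\}\big)_{123}$.
\end{prop}

\begin{proof}
A smooth function of $x_1,x_2,x_3$ which is $O(|x|^4)$ is $\equiv0$. So logarithms of order $O(|x|^2)$ add under multiplication. Likewise $\log I(a,a')\equiv\{\log a,\log a'\}$ if one argument is $1+O(|x|)$ and the other is $1+O(|x|^2)$. Logarithms commute with $\rhd$ and $\rhd'$, which act by automorphisms. For $\{i,j,k\}=\{1,2,3\}$ with $j<k$, \eqref{eq:C4} and \eqref{eq:C3} therefore give
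\begin{align*}
\log\ell(\gamma_i\Sigma_{jk;i})&\equiv x_jx_k\psi_{jk}+x_1x_2x_3\big(\partial_i\psi_{jk}+\widetilde A_i\rhd\psi_{jk}+\{\varphi_i,g\rhd B_{jk}\}\big),\\
\log\ell(\Sigma_{jk}\gamma_{i;jk})&\equiv x_jx_k\psi_{jk}+x_1x_2x_3\big(\varphi_i\rhd'\psi_{jk}-\{\widetilde B_{jk},\varphi_i\}\big).
\end{align*}
In \eqref{eq:C2}, $\widetilde e(\Sigma)=1+O(|x|^2)$ acts on a term of order two, so its effect is $\equiv0$. By \eqref{eq:cube}, $\log\ell(\Sigma_-)-\log\ell(\Sigma_+)$ is thus the sum over $i$ of $(-1)^{i-1}$ times the difference of the two lines above. This sum is $x_1x_2x_3(\nabla\psi+\{\varphi,g\rhd B\}+\{\widetilde B,\varphi\})_{123}$. The other two factors of $\mathscr H$ contribute $x_1x_2x_3(\widetilde C-g\rhd C)_{123}$.
\end{proof}

\begin{cor}[cf. {\cite[Proposition 5.1]{W}}]
Given a smooth lax-natural transformation $F\to\widetilde F$, the triple $(\widetilde A,\widetilde B,\widetilde C)$ is the $3$-gauge transform of $(A,B,C)$ by $(g^{-1},\varphi,\psi)$.
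\end{cor}

\begin{proof}
Differentiating \eqref{eq:N1} on $\gamma_i$ gives $\widetilde A=Ad_gA+g\,dg^{-1}+\alpha(\varphi)$. By \eqref{eq:C1} and the Campbell--Hausdorff formula,
\[
\log h(\gamma_i\gamma_{j;i})\equiv x_i\varphi_i+x_j\varphi_j+x_ix_j\big(\partial_i\varphi_j+\widetilde A_i\rhd\varphi_j-\tfrac12[\varphi_i,\varphi_j]\big).
\]
So the coefficient of $x_ix_j$ in \eqref{eq:N2} on $\Sigma_{ij}$ gives $d\varphi+\widetilde A\rhd\varphi-\frac12[\varphi,\varphi]+g\rhd B=\delta\psi+\widetilde B$. Finally, \eqref{eq:N3} says that $\mathscr H=1$. Proposition \ref{prop:cube}, applied to each triple of coordinates, gives the formula for $\widetilde C$.
\end{proof}

\subsection{The derivative of the $3$-dimensional holonomy}
Now fix one functor $F$ and a small $x_4$. In the definition of $\mathscr H$, let $F$ play the role of $\widetilde F$, and let its translate by $x_4$ in the fourth direction play the role of $F$. Take
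\[
g(p)=f(\gamma_4),\qquad h(\gamma_i)=e(\Sigma_{i4}),\qquad \ell(\Sigma_{jk})=m(J_{jk4}).
\]
Expanded by \eqref{eq:C1}--\eqref{eq:C4}, $\mathscr H$ is then the product of fourteen factors which defines the $3$-dimensional holonomy $\mathscr H_F$ of the boundary of the $4$-box in \cite[\S 6]{W}.

\begin{cor}[cf. {\cite[\S 6.3]{W}}]
The coefficient of $x_1x_2x_3x_4$ in $\log\mathscr H_F$ is $(\Omega_3)_{1234}$.
\end{cor}

\begin{proof}
Proposition \ref{prop:cube} holds for each $x_4$. To first order in $x_4$, we have $\log g=x_4A_4$, $\varphi_i=x_4B_{i4}$ and $\psi_{jk}=x_4C_{jk4}$. With $D_i=\partial_i+A_i\rhd$, the required coefficient is therefore
\[
-D_4C_{123}+\sum_{i=1}^3(-1)^{i-1}\big(D_iC_{jk4}+\{B_{i4},B_{jk}\}+\{B_{jk},B_{i4}\}\big)=(DC+\{B,B\})_{1234}.\qedhere
\]
\end{proof}

\section{Discussion}
The proof in section 3 explains the asymmetry of \eqref{eq:law3}, where $\cF_2$ stands to the right of $\varphi$ and $\cF_2'$ to the left. The operator $\nabla$ differs from $D$ by the lifting with $\varphi$ in the first slot. On $\fl$-valued forms it differs from $D'$ by the lifting with $\varphi$ in the second slot. The remaining term $\cF_1'\rhd\psi$ comes from the curvature of $\nabla$.

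Section 4 is local. On a manifold $X$, the derivatives in \cite{W} are computed on images of coordinate boxes under a smooth map $\Gamma:\mathbb R^n\to X$, and our calculation applies after pulling back by $\Gamma$. We have not revisited the construction of the path $3$-groupoid or the independence of the derivatives from $\Gamma$. Neither enters the proof of Theorem \ref{thm:main}.

\end{document}
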